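\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[scr]{rsfso}
\usepackage{enumitem}
\setlist{leftmargin=*}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\Ow}{\mathrm{O}_{\mathrm{w}}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bZ}{\mathbf{Z}}
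\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[KPZ fluctuations via a one-bond estimate]{KPZ fluctuations for non-stationary exclusion processes\\ via a one-bond estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang \cite{Y1} derived the KPZ equation from non-stationary exclusion processes with an environment-dependent asymmetry. We give a short and self-contained proof of this theorem, for the same initial data and in the same topology. The main step, the Boltzmann--Gibbs principle, is reduced to an exponential moment bound for the exchange of two neighboring spins. This bound is used to average one spin of each monomial to the left and one to the right, and nothing further is needed. There is no multiscale iteration, log-Sobolev or spectral gap inequality, equivalence of ensembles, or coupling of particle systems. The gradient condition of \cite{Y1} is not used.
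\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To derive a stochastic PDE from a particle system, one has to replace local functions of the particles, integrated over space and time, by functions of the conserved density. At the scale of fluctuations, this replacement is the \emph{Boltzmann--Gibbs principle} of Brox--Rost \cite{BR}. It is especially delicate when the system is not stationary and the limit equation is singular. Yang \cite{Y1} handled both difficulties for a family of exclusion processes whose limit is the KPZ equation. The purpose of this paper is to prove that theorem by a much shorter argument. We first recall the closest work.
\begin{itemize}
\item Bertini--Giacomin \cite{BG} derived the KPZ equation from the weakly asymmetric simple exclusion process. There, the exponential of the height function (the G\"artner transform) solves a closed linear equation. Dembo--Tsai \cite{DT} extended this to models whose error terms can be treated by hydrodynamic estimates.
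\item For speed-change models at or near stationarity, the KPZ limit follows from the second-order Boltzmann--Gibbs principle of Gon\c{c}alves--Jara \cite{GJ} and the uniqueness of energy solutions \cite{GP}.
\item In \cite{Y1}, the initial data is general and the equation for the G\"artner transform has an error term of size $N^{1/2}$. It is removed by renormalization schemes in space and in time. These rest on localization by coupling, entropy production, the log-Sobolev and Kipnis--Varadhan inequalities, and equivalence of ensembles. Yang later removed the gradient condition \cite{Y2}, keeping the multiscale scheme and adding $\mathrm{L}^{p}$ estimates for the Kolmogorov equations of localized dynamics.
\item For Gaussian fluctuations out of equilibrium, see Chang--Yau \cite{CY}, Jara--Menezes \cite{JM}, and the recent multiscale approach of Landim--Sethuraman \cite{LS}.
\end{itemize}
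Our proof has three ingredients. Each has a precedent, which we name.
\begin{itemize}
\item \emph{A one-bond estimate} (Lemma \ref{lemma:bond}). Exchanging two neighboring spins inside a space-time integral costs $N^{-1}$ times the size of the factor that multiplies them, provided this factor is unchanged by the exchange. The proof is the Feynman--Kac argument behind the superexponential estimate of Kipnis--Olla--Varadhan \cite{KOV}. It uses integration by parts against a measure that need not be invariant, as in \cite{JM}; eigenvalue bounds were used at the fluctuation scale in \cite{CY}. We run the argument on the space of \emph{height functions}. The G\"artner transform can then be put inside the Feynman--Kac potential, and it never has to be frozen in space or time.
\item \emph{Two replacements} (Lemma \ref{lemma:monomial}). In a product of at least two spins, we replace the leftmost by an average over $N^{4/9}$ sites and then the rightmost by an average over $N^{2/3}$ sites. The product of the two averages is much smaller than $N^{-1/2}$. Averaging one spin at a time is the idea of Gon\c{c}alves--Jara--Simon \cite{GJS}, who used it at stationarity.
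\item \emph{A stopping time}. Block averages of spins are increments of the height function. As in \cite{Y1}, we assume bounds on them up to a stopping time and then recover better bounds from the equation. Our error estimate holds in all moments and depends only on the $\mathrm{L}^{2}$-norm of the test function, so this step reduces to Kolmogorov's criterion.
\end{itemize}

We now introduce the limit. Let $\T=\R/\Z$, let $\xi$ be space-time white noise on $[0,1]\times\T$, and let $\bar{\fd}\in\R$. The Cole--Hopf solution of the KPZ equation \cite{KPZ}
\[
\partial_{t}\bh^{\infty}=\tfrac12\Delta\bh^{\infty}+\bar{\fd}\nabla\bh^{\infty}-\tfrac12|\nabla\bh^{\infty}|^{2}+\xi
\]
is $\bh^{\infty}=-\log\bZ^{\infty}$, where $\bZ^{\infty}$ solves the stochastic heat equation (SHE)
\begin{equation}\label{eq:SHE}
\partial_{t}\bZ^{\infty}=\tfrac12\Delta\bZ^{\infty}+\bar{\fd}\nabla\bZ^{\infty}-\bZ^{\infty}\xi .
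\end{equation}
We use the following classical facts. For deterministic, continuous, strictly positive initial data, \eqref{eq:SHE} has a unique continuous mild solution. Its second moments are bounded, and its law depends only on the initial data \cite{W}. Almost surely, it is strictly positive on $[0,1]\times\T$ \cite{M}. See \cite[Section 2]{KKMS} for these statements on the torus; a change of frame removes the transport term.

\subsection{The Model}
Let $N$ be even, and set $\e=N^{-1/2}$ and $\T_{N}=\Z/N\Z$. A \emph{local function} $\mathfrak{f}$ is an $N$-independent function of finitely many spins $\eta_{a}\in\{\pm1\}$, $a\in\Z$. For $x\in\T_{N}$, we write $\mathfrak{f}_{x}$ for its value at $(\eta_{x+a})_{a}$. We let $\E_{\sigma}$ be expectation with respect to independent spins of mean $\sigma$. Fix a local function $\fd$.
\begin{itemize}
\item Let $\mathscr{H}$ be the set of $h:\T_{N}\to\e\Z$ such that $\eta_{x}:=\e^{-1}(h_{x}-h_{x-1})\in\{\pm1\}$ for every $x$. A spin $+1$ is a particle and a spin $-1$ is a hole. Periodicity of $h$ says that there are $N/2$ particles.
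\item The \emph{flip at $x$} is the involution $h\mapsto h^{x}$ of $\mathscr{H}$ that adds $\e(\eta_{x+1}-\eta_{x})$ to $h_{x}$ and changes no other height. It exchanges $\eta_{x}$ and $\eta_{x+1}$.
\item The height function $\bh^{N}_{t,x}$ is the Markov chain on $\mathscr{H}$ with $\bh^{N}_{0,0}=0$ and generator
\begin{equation}\label{eq:gen}
\mathsf{L}u(h)=\sum_{x\in\T_{N}}c_{x}(h)\big(u(h^{x})-u(h)\big),\qquad c_{x}=\tfrac12N^{2}+\tfrac14\big(N^{3/2}+N\fd_{x}\big)(\eta_{x+1}-\eta_{x}).
\end{equation}
\end{itemize}
These are the particle system and the height function of \cite{Y1}. We always take $N$ large, so that $\frac14N^{2}\leq c_{x}\leq N^{2}$.

\begin{definition}
Define the flux $\fq=\frac12\fd\cdot(1-\eta_{0}\eta_{1})$ and the constants
\[
q_{+}=\sum_{a\geq1}\E_{0}[\fq\eta_{a}],\qquad q_{-}=\sum_{a\leq0}\E_{0}[\fq\eta_{a}],\qquad \bar{\fd}=q_{+}+q_{-}=\partial_{\sigma}\E_{\sigma}\fq\,|_{\sigma=0}.
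\]
The \emph{G\"artner transform} is $\bZ^{N}_{t,x}=\exp(-\bh^{N}_{t,x}+\mathrm{R}t)$, where
\begin{equation}\label{eq:R}
\mathrm{R}=\tfrac12N-\tfrac{1}{24}+N^{1/2}\E_{0}\fq+\tfrac12(q_{+}-q_{-})-\tfrac12\E_{0}[\fd\cdot(\eta_{1}-\eta_{0})].
\end{equation}
\end{definition}

\subsection{The Theorem}
For $\varphi:\T_{N}\to\R$, let $\Gamma\varphi\in\mathscr{C}(\T)$ be the linear interpolation of $x/N\mapsto\varphi_{x}$. Fix $\alpha=0.49$, and let $[\varphi]_{\alpha}=\max_{x\neq y}|\varphi_{x}-\varphi_{y}|\,(|x-y|/N)^{-\alpha}$. Let $\mathscr{D}_{1}$ be the Skorokhod space of paths $[0,1]\to\mathscr{C}(\T)$.

\begin{theorem}\label{theorem:KPZ}
Let $\fd$ be any local function. Suppose that $\Gamma\bh^{N}_{0}$ converges in law in $\mathscr{C}(\T)$ to $\bh^{\infty}_{0}$, and that the random variables $[\bh^{N}_{0}]_{\alpha}$ are tight. Then $\Gamma\bZ^{N}$ converges in law in $\mathscr{D}_{1}$ to the solution of \eqref{eq:SHE} with initial data $\exp(-\bh^{\infty}_{0})$ independent of $\xi$.
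\end{theorem}

\begin{remark}
The \emph{stable} initial data of \cite{Y1} converge in law and satisfy $\E|\bh^{N}_{0,x}-\bh^{N}_{0,y}|^{2p}\lesssim_{p,u}(|x-y|/N)^{2pu}$ for all $p\geq1$ and $u<\frac12$. By Kolmogorov's criterion, they satisfy our hypothesis. Thus Theorem \ref{theorem:KPZ} contains \cite[Theorem 1.8]{Y1}, with the sign correction explained next. The extension to general $\fd$ is due to \cite{Y2}; our contribution is the proof.
\end{remark}

\begin{remark}
The gradient condition of \cite{Y1} says that $\fd\cdot(\eta_{1}-\eta_{0})$ is a discrete gradient, so the last term of \eqref{eq:R} vanishes. The $\fd$-dependent part of the renormalization printed in the arXiv version of \cite{Y1} equals $-N^{1/2}\E_{0}\fq+\frac12\bar{\fd}-q_{+}$, and the transport term in equation (1.2) there is $-\bar{\fd}\nabla$. Both are exactly the negatives of ours. In other words, the printed constants belong to the generator with $-\fd$ in place of $\fd$. The case $\fd\equiv1$ shows that a correction is needed, since the stationary height then rises at speed $\frac12(N+N^{1/2})+\Oh(1)$. Our signs for $\E_{0}\fq$ and for the transport term agree with \cite{Y2}. All constants are derived in Proposition \ref{prop:mSHE}.
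\end{remark}

\subsection{Outline}
Section \ref{section:mSHE} computes the equation for $\bZ^{N}$. Section \ref{section:proof} states three ingredients, deduces Theorem \ref{theorem:KPZ} from them, and proves the third. The first, the Boltzmann--Gibbs principle, is proved in Section \ref{section:BG}. The second, a regularity estimate, is proved in Section \ref{section:reg}. Appendix \ref{section:aux} contains three routine bounds.

\subsection{Conventions}
\begin{itemize}
\item We drop the superscript $N$ from $\bh^{N}$ and $\bZ^{N}$. We write $\llbracket a,b\rrbracket=[a,b]\cap\Z$, and $|x-y|$ is the distance in $\T_{N}$.
\item For $\varphi,\psi:\T_{N}\to\R$, set $\langle\varphi,\psi\rangle=N^{-1}\sum_{x}\varphi_{x}\psi_{x}$. On $\T$, the same symbol denotes the $\mathrm{L}^{2}$ pairing.
\item A \emph{test function} is a bounded, measurable, deterministic $k:[0,1]\times\T_{N}\to\R$. We set $\|k\|^{2}=\int_{0}^{1}\langle k_{t},k_{t}\rangle\dd t$. The norm $\|\cdot\|_{p}$ is that of $\mathrm{L}^{p}(\Prob)$, with $2\leq p<\infty$.
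\item For $z=(t,x)$ and $z'=(t',x')$ in $[0,1]\times\T_{N}$, set $\rho(z,z')=|t-t'|^{1/2}+|x-x'|/N$.
\item The constants $C$, and those implicit in $\lesssim$ and $\Oh(\cdot)$, never depend on $N$ or on a test function. They may depend on $\fd$, on $p$, on the sequence of initial data, and on the level $K$ in Definition \ref{definition:tau}.
\end{itemize}

\section{Approximate Microscopic SHE}\label{section:mSHE}

\begin{definition}
Define two local functions with $\E_{0}$-mean zero by
\[
\bar{\fq}=\fq-\E_{0}\fq-q_{+}\eta_{1}-q_{-}\eta_{0},\qquad
\fs=\tfrac16\eta_{0}\eta_{1}+\tfrac12\fd\cdot(\eta_{1}-\eta_{0})-\tfrac12\E_{0}[\fd\cdot(\eta_{1}-\eta_{0})].
\]
Let $r_{\pm}=\frac12N^{2}+(\pm q_{\pm}-\frac14)N$, so that $r_{+}-r_{-}=\bar{\fd}N$. Define the random walk generator
\[
\mathscr{L}_{N}\varphi_{x}=r_{+}(\varphi_{x+1}-\varphi_{x})+r_{-}(\varphi_{x-1}-\varphi_{x}).
\]
\end{definition}

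\begin{prop}\label{prop:mSHE}
We have $\dd\bZ_{t,x}=\mathscr{L}_{N}\bZ_{t,x}\dd t+\bF_{t,x}\dd t+\dd\bM_{t,x}$, where
\begin{equation}\label{eq:F}
\bF_{x}=\big(-N^{1/2}\bar{\fq}_{x}+\fs_{x}+\Oh(\e)\big)\bZ_{x}.
\end{equation}
The $\bM_{\cdot,x}$ are martingales of finite variation that start at $0$ and have no common jumps. Their jumps are $\Oh(\e)\bZ_{t-,x}$, and their predictable brackets satisfy
\begin{equation}\label{eq:bracket}
\dd\langle\bM_{\cdot,x}\rangle_{t}=N\big(1-\eta_{t,x}\eta_{t,x+1}+\Oh(\e)\big)\bZ_{t,x}^{2}\,\dd t.
\end{equation}
\end{prop}

\begin{proof}
Set $v=\frac12(\eta_{x+1}-\eta_{x})$. Then $v^{3}=v$ and $v^{2}=\frac12(1-\eta_{x}\eta_{x+1})$, so $\fq_{x}=\fd_{x}v^{2}$. Only the flip at $x$ changes $\bZ_{x}$, and it multiplies $\bZ_{x}$ by $e^{-2\e v}$. By Dynkin's formula, the drift of $\bZ_{x}$ is $(\mathrm{R}+c_{x}(e^{-2\e v}-1))\bZ_{x}$, and the bracket has density $c_{x}(e^{-2\e v}-1)^{2}\bZ_{x}^{2}$. This gives the claims about $\bM$. Next,
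\begin{align*}
c_{x}(e^{-2\e v}-1)&=\tfrac12N^{2}\big(1+(\e+\e^{2}\fd_{x})v\big)\big(v^{2}(\cosh2\e-1)-v\sinh2\e\big)\\
&=-N^{3/2}v+N^{1/2}\big(\tfrac13v-\fq_{x}\big)-\tfrac13v^{2}+\fd_{x}v+\Oh(\e).
\end{align*}
On the other hand, $\bZ_{x+1}=e^{-\e\eta_{x+1}}\bZ_{x}$ and $\bZ_{x-1}=e^{\e\eta_{x}}\bZ_{x}$, so
\begin{align*}
\bZ_{x}^{-1}\mathscr{L}_{N}\bZ_{x}&=(r_{+}+r_{-})(\cosh\e-1)-(r_{+}\eta_{x+1}-r_{-}\eta_{x})\sinh\e\\
&=\tfrac12N-\tfrac{5}{24}+\tfrac12(q_{+}-q_{-})-N^{3/2}v+N^{1/2}\big(\tfrac13v-q_{+}\eta_{x+1}-q_{-}\eta_{x}\big)+\Oh(\e).
\end{align*}
Add \eqref{eq:R} to the first display and subtract the second. The result is \eqref{eq:F}.
\end{proof}

\section{Proof of Theorem \ref{theorem:KPZ}}\label{section:proof}

We first reduce to deterministic initial data. The pairs $(\Gamma\bh_{0},[\bh_{0}]_{\alpha})$ are tight. By Skorokhod's representation theorem, every subsequence has a further subsequence along which they can be realized so as to converge almost surely. We condition on the initial data and use dominated convergence. \emph{From now on, $\bh_{0}$ is deterministic, $\Gamma\bh_{0}\to\bh_{0}^{\infty}$ uniformly, and $\sup_{N}[\bh_{0}]_{\alpha}<\infty$.}

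\begin{definition}\label{definition:tau}
Fix $K>\sup_{N}\max_{x}|\bh_{0,x}|$, and set $\delta=1/72$. Let $\tau$ be the first time $t\in[0,1]$ at which one of the following holds, with $\tau=1$ if there is no such time.
\begin{enumerate}[label=(\alph*)]
\item We have $\max_{x}|\log\bZ_{t,x}|\geq K$.
\item We have $|\sum_{y\in I}\eta_{t,y}|>N^{\delta}|I|^{1/2}$ for some interval $I\subseteq\T_{N}$.
\end{enumerate}
\end{definition}
A jump changes $\log\bZ$ by $2\e$, so $|\log\bZ|\leq K+1$ on $[0,\tau]$. We measure error terms as follows.

\begin{definition}\label{definition:Ow}
A \emph{field} is a measurable function $\bG_{x}(t,h)$ on $\T_{N}\times[0,1]\times\mathscr{H}$, and we write $\bG_{t,x}=\bG_{x}(t,\bh_{t})$. We say that $\bG=\Ow(\theta)$ if for every $p$ and every test function $k$,
\[
\Big\|\int_{0}^{\tau}\langle k_{t},\bG_{t}\rangle\,\dd t\Big\|_{p}\lesssim_{p}\theta\|k\|.
\]
\end{definition}
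For example, $\bZ$, $\bF$ and the spins are fields. Bounds of this type add by the triangle inequality, and they are unaffected by a shift in $x$. If $|\bG_{t,x}|\leq\theta$ for all $x$ and all $t<\tau$, then $\bG=\Ow(\theta)$ by Cauchy--Schwarz.

We now state the three ingredients.

\begin{theorem}[Boltzmann--Gibbs principle]\label{theorem:BG}
The fields $\bF_{x}$ and $\eta_{x}\eta_{x+1}\bZ_{x}^{2}$ are $\Ow(N^{-1/36})$.
\end{theorem}

\begin{prop}\label{prop:reg}
The processes $\Gamma\bZ_{\cdot\wedge\tau}$ are tight in $\mathscr{D}_{1}$, and their limit points are continuous. Moreover,
\begin{equation}\label{eq:exit}
\Prob\big(\tau<1,\ \max\nolimits_{x}|\log\bZ_{\tau,x}|<K\big)\to0.
\end{equation}
\end{prop}

\begin{prop}\label{prop:limit}
Let $(\bX,T)$ be a limit point in law of $(\Gamma\bZ_{\cdot\wedge\tau},\tau)$. On an extension of its probability space, there is a solution $\bZ^{\infty}$ of \eqref{eq:SHE} with initial data $\exp(-\bh_{0}^{\infty})$ such that $\bX_{t}=\bZ^{\infty}_{t\wedge T}$ for all $t\in[0,1]$.
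\end{prop}

\begin{proof}[Proof of Theorem \ref{theorem:KPZ}]
Let $\pi_{K}=\Prob(\sup_{t,x}|\log\bZ^{\infty}_{t,x}|\geq K)$. Since $\bZ^{\infty}$ is continuous and strictly positive, $\pi_{K}\to0$ as $K\to\infty$. By Proposition \ref{prop:reg}, every subsequence has a further subsequence along which $(\Gamma\bZ_{\cdot\wedge\tau},\tau)$ converges in law to some $(\bX,T)$. Along it, the portmanteau theorem, \eqref{eq:exit} and Proposition \ref{prop:limit} give
\[
\Prob(T<1)\leq\limsup_{N}\Prob(\tau<1)\leq\Prob\big(\sup\nolimits_{t,x}|\log\bX_{t,x}|\geq K\big)\leq\pi_{K}.
\]
We have $\bZ_{\cdot\wedge\tau}=\bZ$ if $\tau=1$, and $\bX=\bZ^{\infty}$ if $T=1$. Hence, for every continuous $\Phi:\mathscr{D}_{1}\to[-1,1]$,
\[
\limsup_{N}|\E\Phi(\Gamma\bZ)-\E\Phi(\bZ^{\infty})|\leq4\pi_{K}.
\]
The initial subsequence was arbitrary, so this holds along the full sequence. Now let $K\to\infty$.
\end{proof}

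Theorem \ref{theorem:BG} is proved first, in Section \ref{section:BG}, and uses neither proposition. Proposition \ref{prop:reg} is then deduced from it in Section \ref{section:reg}. The remaining ingredient is a localized form of the martingale problem argument in \cite{BG}, which we give now.

\subsection{Proof of Proposition \ref{prop:limit}}
By Proposition \ref{prop:reg} and the definition of $\tau$, the process $\bX$ is continuous and constant after $T$, and $|\log\bX|\leq K+1$. Take $\phi\in\mathscr{C}^{\infty}(\T)$, and restrict it to $\T_{N}$ by $x\mapsto\phi(x/N)$. Then $\mathscr{L}_{N}^{*}\phi$ converges uniformly to $\mathscr{L}^{*}\phi:=\frac12\phi''-\bar{\fd}\phi'$.

The martingale $m^{N}_{t}=\langle\phi,\bM_{t\wedge\tau}\rangle$ is bounded in every $\mathrm{L}^{p}$ by Lemma \ref{lemma:mg}. Apply Proposition \ref{prop:mSHE}, and Theorem \ref{theorem:BG} with the test functions $\phi\mathbf{1}_{[0,t]}$ and $\phi^{2}\mathbf{1}_{[0,t]}$. For each $t$, up to errors that vanish in $\mathrm{L}^{2}$, this gives
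\[
m^{N}_{t}\approx\langle\phi,\bZ_{t\wedge\tau}-\bZ_{0}\rangle-\int_{0}^{t\wedge\tau}\langle\mathscr{L}^{*}\phi,\bZ_{s}\rangle\dd s,\qquad
\langle m^{N}\rangle_{t}\approx\int_{0}^{t\wedge\tau}\langle\phi^{2},\bZ_{s}^{2}\rangle\dd s.
\]
By uniform integrability, the martingale properties of $m^{N}$ and $(m^{N})^{2}-\langle m^{N}\rangle$ pass to the limit. Thus
\[
m_{t}(\phi)=\langle\phi,\bX_{t}-\bX_{0}\rangle-\int_{0}^{t\wedge T}\langle\mathscr{L}^{*}\phi,\bX_{s}\rangle\dd s
\]
is a continuous martingale with bracket $\int_{0}^{t\wedge T}\langle\phi^{2},\bX_{s}^{2}\rangle\dd s$. The filtration is the usual augmentation of the one generated by $(\bX_{t},t\wedge T)$, and $T$ is a stopping time for it.

These martingales extend to an orthogonal martingale measure $m$ with intensity $\mathbf{1}_{s\leq T}\bX_{s,y}^{2}\,\dd s\,\dd y$; see \cite[Chapter 2]{W}. Let $\xi'$ be an independent white noise, and set
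\[
\xi(\dd s,\dd y)=-\mathbf{1}_{s\leq T}\bX_{s,y}^{-1}\,m(\dd s,\dd y)+\mathbf{1}_{s>T}\,\xi'(\dd s,\dd y).
\]
By L\'evy's characterization, $\xi$ is a space-time white noise, and $m=-\mathbf{1}_{s\leq T}\bX\xi$. Taking $\phi$ to be the Fourier modes shows that $\bX$ satisfies the mild form of \eqref{eq:SHE} on $[0,T]$.

Let $\bZ^{\infty}$ solve \eqref{eq:SHE} with this noise and with initial data $\bX_{0}=\exp(-\bh_{0}^{\infty})$. Subtract the two mild equations and use the It\^o isometry. The bounded function $f(t)=\sup_{x}\E[\mathbf{1}_{t\leq T}|\bX_{t,x}-\bZ^{\infty}_{t,x}|^{2}]$ then satisfies $f(t)\lesssim\int_{0}^{t}(t-s)^{-1/2}f(s)\dd s$. Hence $f=0$, and by continuity $\bX=\bZ^{\infty}$ on $[0,T]$. \qed

\section{Boltzmann--Gibbs Principle}\label{section:BG}

This section proves Theorem \ref{theorem:BG}. The dynamics enters only through the next lemma, whose proof is deferred to Section \ref{subsection:bond}.

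\begin{lemma}[One-bond estimate]\label{lemma:bond}
Let $\bG$ be a field such that $\bG_{x}(t,h^{x})=\bG_{x}(t,h)$ for all $x,t,h$. Suppose that $|\bG_{t,x}|\leq B$ for all $x$ and all $t<\tau$, where $B>0$ is deterministic. Then
\[
(\eta_{x}-\eta_{x+1})\bG_{x}=\Ow(B/N),
\]
with implied constants that do not depend on $\bG$ or $B$.
\end{lemma}

\begin{definition}
Let $I\subseteq\Z$ be an interval with $|I|<N$. We write $\bar{\eta}_{x+I}=|I|^{-1}\sum_{a\in I}\eta_{x+a}$. A field $\bG$ is \emph{$I$-symmetric} if $\bG_{x}$ is unchanged by the flip at $x+a$ whenever $a,a+1\in I$. For a finite set $A\subseteq\Z$, we write $\eta_{x+A}=\prod_{a\in A}\eta_{x+a}$.
\end{definition}

\begin{corollary}\label{corollary:move}
Suppose that $\bG$ is $I$-symmetric and bounded by $B$ before time $\tau$. For all $a,b\in I$, the fields
\[
(\eta_{x+a}-\eta_{x+b})\bG_{x}\qquad\text{and}\qquad(\eta_{x+a}-\bar{\eta}_{x+I})\bG_{x}
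\]
are $\Ow(B|I|/N)$.
\end{corollary}

\begin{proof}
The first field telescopes into fewer than $|I|$ terms, each of which is a shift of a field covered by Lemma \ref{lemma:bond}. The second field is the average of the first over $b\in I$.
\end{proof}

Corollary \ref{corollary:move} applies to fields containing the G\"artner transform, because $\bZ_{y}$ is changed only by the flip at $y$. So a spin may be moved to the left of the bond $\{y,y+1\}$, or to the right of it, as long as it does not cross this bond.

\begin{lemma}\label{lemma:monomial}
Fix a finite nonempty set $A\subseteq\Z$, independent of $N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $j=1,2$, we have $\eta_{x+A}\bZ_{x}^{j}=\Ow(N^{-1/5})$.
\item If $|A|\geq2$, then $\eta_{x+A}\bZ_{x}=\Ow(N^{-1/2-1/36})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\min A$ and $b=\max A$. Define
\[
\ell_{1}=\lceil N^{4/9}\rceil,\qquad \ell_{2}=\lceil N^{2/3}\rceil,\qquad I=\llbracket a-\ell_{1}+1,a\rrbracket,\qquad J=\llbracket b,b+\ell_{2}-1\rrbracket.
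\]
For large $N$, the set $I\cup A\cup J$ does not wrap around $\T_{N}$. Before time $\tau$, condition (b) of Definition \ref{definition:tau} fails, so
\begin{equation}\label{eq:blocks}
|\bar{\eta}_{x+I}|\leq N^{\delta}\ell_{1}^{-1/2}\qquad\text{and}\qquad|\bar{\eta}_{x+J}|\leq N^{\delta}\ell_{2}^{-1/2}.
\end{equation}

\emph{Averaging the leftmost spin.} The field $\eta_{x+A\setminus\{a\}}\bZ_{x+a}^{j}$ is $I$-symmetric, and it is bounded before $\tau$. By Corollary \ref{corollary:move},
\begin{equation}\label{eq:left}
\eta_{x+A}\bZ_{x+a}^{j}=\bar{\eta}_{x+I}\,\eta_{x+A\setminus\{a\}}\bZ_{x+a}^{j}+\Ow(\ell_{1}/N).
\end{equation}
By \eqref{eq:blocks}, the first term on the right is $\Oh(N^{\delta-2/9})$ before $\tau$, and $\delta-\frac29<-\frac15$. Since $\bZ_{x}^{j}=\bZ_{x+a}^{j}+\Oh(\e)$ before $\tau$, this proves (i).

\emph{Averaging the rightmost spin.} Now let $|A|\geq2$ and $j=1$. The first term on the right of \eqref{eq:left} is $\eta_{x+b}\bG_{x}$, where $\bG_{x}=\bar{\eta}_{x+I}\,\eta_{x+A\setminus\{a,b\}}\bZ_{x+a}$. Because $a<b$, the field $\bG$ is $J$-symmetric. By \eqref{eq:blocks}, it is $\Oh(N^{\delta}\ell_{1}^{-1/2})$ before $\tau$. A second use of Corollary \ref{corollary:move} gives
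\[
\eta_{x+b}\bG_{x}=\bar{\eta}_{x+J}\bG_{x}+\Ow\big(N^{\delta}\ell_{1}^{-1/2}\ell_{2}/N\big).
\]
We bound $\bar{\eta}_{x+J}\bG_{x}$ pointwise by \eqref{eq:blocks}. Altogether,
\[
\eta_{x+A}\bZ_{x+a}=\Ow\Big(\frac{\ell_{1}}{N}+\frac{N^{\delta}\ell_{2}}{N\ell_{1}^{1/2}}+\frac{N^{2\delta}}{(\ell_{1}\ell_{2})^{1/2}}\Big)=\Ow(N^{-5/9+2\delta})=\Ow(N^{-1/2-1/36}).
\]

\emph{Returning from $\bZ_{x+a}$ to $\bZ_{x}$.} We have $\bZ_{x+a}=\bZ_{x}\exp(-\e S_{x})$, where $S_{x}=\e^{-1}(h_{x+a}-h_{x})$ is, up to sign, a sum of $|a|$ spins. Before $\tau$, it follows that
\[
\eta_{x+A}\bZ_{x}=\eta_{x+A}\bZ_{x+a}+\e\,\eta_{x+A}S_{x}\bZ_{x}+\Oh(N^{-1}).
\]
Since $|A|\geq2$, the product $\eta_{x+A}S_{x}$ is a linear combination of nonconstant monomials. By (i), the middle term is $\Ow(N^{-1/2-1/5})$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:BG}]
Every local function is a finite linear combination of the monomials $\eta_{A}$, and its constant term is its $\E_{0}$-mean. So Lemma \ref{lemma:monomial}(i) handles both $\eta_{x}\eta_{x+1}\bZ_{x}^{2}$ and the term $\fs_{x}\bZ_{x}$ in \eqref{eq:F}. The term $\Oh(\e)\bZ_{x}$ is bounded pointwise. It remains to show that $\bar{\fq}_{x}\bZ_{x}=\Ow(N^{-1/2-1/36})$. By the definition of $q_{\pm}$,
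\[
\bar{\fq}=\sum_{|A|\geq2}\E_{0}[\fq\eta_{A}]\,\eta_{A}+\sum_{a\geq1}\E_{0}[\fq\eta_{a}](\eta_{a}-\eta_{1})+\sum_{a\leq0}\E_{0}[\fq\eta_{a}](\eta_{a}-\eta_{0}).
\]
Lemma \ref{lemma:monomial}(ii) handles the first sum. The field $\bZ_{x}$ is $\llbracket1,a\rrbracket$-symmetric for $a\geq1$ and $\llbracket a,0\rrbracket$-symmetric for $a\leq0$. By Corollary \ref{corollary:move}, the other two sums contribute $\Ow(N^{-1})$.
\end{proof}

\subsection{Proof of Lemma \ref{lemma:bond}}\label{subsection:bond}
The field $\bG\mathbf{1}_{|\bG|\leq B}$ has the same symmetry as $\bG$ and agrees with it before $\tau$. After scaling, we may therefore assume that $B=1$, that $|\bG|\leq1$ everywhere, and that $\|k\|=1$. Define
\[
V_{t}(h)=N\sum_{x\in\T_{N}}(\eta_{x}-\eta_{x+1})\,k_{t,x}\bG_{x}(t,h),\qquad \mathbf{I}_{t}=\int_{0}^{t}V_{s}(\bh_{s})\,\dd s.
\]
The integral that we must estimate is $N^{-2}\mathbf{I}_{\tau}$. We will show that
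\begin{equation}\label{eq:exp}
\E\, e^{\mathbf{I}_{\tau}}\leq e^{CN}.
\end{equation}
Applied to $k$ and $-k$, this gives $\Prob(|\mathbf{I}_{\tau}|\geq CN+r)\leq2e^{-r}$ for $r\geq0$. Hence $\|\mathbf{I}_{\tau}\|_{p}\lesssim_{p}N$, which is the lemma.

\emph{Step 1: an $\ell^{2}$ bound.} Let $u_{t}(h)=\E[e^{\mathbf{I}_{t}}\mathbf{1}_{\bh_{t}=h}]$. We work in $\ell^{2}(\mathscr{H})$ with counting measure, which every flip preserves. The operators $\mathsf{L}$ and $V_{t}$ are bounded on this space. We have $\|u_{0}\|_{\ell^{2}}=1$, and $\partial_{t}u=\mathsf{L}^{*}u+V_{t}u$ for almost every $t$ by the Feynman--Kac formula.

Write $\nabla_{x}u(h)=u(h^{x})-u(h)$. Use the identity $2u\nabla_{x}u=\nabla_{x}(u^{2})-(\nabla_{x}u)^{2}$ and the change of variables $h\mapsto h^{x}$ to get
\[
\sum_{h}u\,\mathsf{L}u=-\frac12\sum_{x,h}c_{x}(\nabla_{x}u)^{2}+\frac12\sum_{x,h}(\nabla_{x}c_{x})\,u^{2}.
\]
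By \eqref{eq:gen},
\[
\nabla_{x}c_{x}=(\eta_{x}-\eta_{x+1})\Big(\tfrac12N^{3/2}+\tfrac14N\big(\fd_{x}(h)+\fd_{x}(h^{x})\big)\Big).
\]
The terms of order $N^{3/2}$ telescope to zero when summed over $x$. The remaining terms have the same form as $V_{t}$. Since $c_{x}\geq\frac14N^{2}$, we obtain
\begin{equation}\label{eq:energy}
\frac12\partial_{t}\|u\|_{\ell^{2}}^{2}\leq\sum_{x,h}\Big(-\frac{N^{2}}{8}(\nabla_{x}u)^{2}+Ng_{x}u^{2}\Big),
\end{equation}
where
\[
g_{x}(h)=(\eta_{x}-\eta_{x+1})\Big(k_{t,x}\bG_{x}(t,h)+\tfrac18\big(\fd_{x}(h)+\fd_{x}(h^{x})\big)\Big).
\]
The hypothesis on $\bG$ gives $g_{x}(h^{x})=-g_{x}(h)$. So, for each $x$,
\[
\sum_{h}Ng_{x}u^{2}=-\sum_{h}\frac{N}{2}\nabla_{x}u(h)\cdot g_{x}(h)\big(u(h)+u(h^{x})\big)\leq\sum_{h}\Big(\frac{N^{2}}{8}(\nabla_{x}u)^{2}+2g_{x}^{2}u^{2}\Big).
\]
The gradient terms cancel in \eqref{eq:energy}. Since $|g_{x}|\lesssim1+|k_{t,x}|$, we are left with
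\[
\partial_{t}\|u_{t}\|_{\ell^{2}}^{2}\leq CN\big(1+\langle k_{t},k_{t}\rangle\big)\|u_{t}\|_{\ell^{2}}^{2}.
\]
Gronwall's inequality and $\|k\|=1$ give $\|u_{t}\|_{\ell^{2}}\leq e^{CN}$ for all $t\leq1$.

\emph{Step 2: counting states.} If $t<\tau$, then $|\bh_{t,0}|\leq K+|\mathrm{R}|\leq N$. The number of $h\in\mathscr{H}$ with $|h_{0}|\leq N$ is at most $(2N^{3/2}+1)2^{N}\leq e^{N}$. By Cauchy--Schwarz,
\[
\E[e^{\mathbf{I}_{t}}\mathbf{1}_{t<\tau}]\leq e^{N/2}\|u_{t}\|_{\ell^{2}}\leq e^{CN}.
\]
Finally, $e^{\mathbf{I}_{\tau}}=1+\int_{0}^{1}V_{t}(\bh_{t})e^{\mathbf{I}_{t}}\mathbf{1}_{t<\tau}\,\dd t$ and $|V_{t}|\leq2N^{2}\langle k_{t},k_{t}\rangle^{1/2}$. Thus $\E e^{\mathbf{I}_{\tau}}\leq1+2N^{2}e^{CN}$, which proves \eqref{eq:exp}. \qed

\section{Regularity Estimates}\label{section:reg}

This section proves Proposition \ref{prop:reg}. Both of its claims follow from one H\"older bound.

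\begin{lemma}\label{lemma:holder}
There are nonnegative random variables $\Xi_{N}$ with $\sup_{N}\E\,\Xi_{N}<\infty$ such that, with probability tending to $1$,
\begin{equation}\label{eq:holder}
|\bZ_{z}-\bZ_{z'}|\leq\Xi_{N}\big(\rho(z,z')+N^{-1}\big)^{\alpha}\qquad\text{for all }z,z'\in[0,\tau]\times\T_{N}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf{H}_{t}(x,y)$ be $N$ times the transition probability of the random walk generated by $\mathscr{L}_{N}$. For $z=(t,x)\in[0,1]\times\T_{N}$, define
\begin{equation}\label{eq:kz}
k^{z}_{s,y}=\mathbf{1}_{s\leq t}\,\mathbf{H}_{t-s}(x,y),\qquad \mathbf{D}_{z}=\int_{0}^{\tau}\langle k^{z}_{s},\bF_{s}\rangle\,\dd s+\int_{0}^{\tau}\langle k^{z}_{s},\dd\bM_{s}\rangle.
\end{equation}
By Proposition \ref{prop:mSHE} and Duhamel's formula, $\bZ_{z}=e^{t\mathscr{L}_{N}}\bZ_{0}(x)+\mathbf{D}_{z}$ whenever $t\leq\tau$. By Lemma \ref{lemma:heat}, the increments of the first term are $\Oh(\rho^{\alpha})$.

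For the second term, apply Theorem \ref{theorem:BG} and Lemma \ref{lemma:mg} to the test function $k^{z}-k^{z'}$. It is bounded by $N$, and its norm is controlled by Lemma \ref{lemma:heat}. We get
\[
\|\mathbf{D}_{z}-\mathbf{D}_{z'}\|_{p}\lesssim_{p}\|k^{z}-k^{z'}\|+N^{-1/2}\lesssim\rho(z,z')^{1/2}+N^{-1/2}.
\]
Distinct points of the grid $\Lambda=(N^{-2}\Z\cap[0,1])\times\T_{N}$ satisfy $\rho\geq N^{-1}$, so on $\Lambda$ the right side is $\Oh(\rho^{1/2})$. Apply Kolmogorov's criterion, with $p$ large, to the bilinear interpolation of $\mathbf{D}|_{\Lambda}$. Since $\alpha<\frac12$, it gives
\[
\E\max_{z\neq z'\in\Lambda}\rho(z,z')^{-\alpha}|\mathbf{D}_{z}-\mathbf{D}_{z'}|\lesssim1.
\]
This proves \eqref{eq:holder} for points of $\Lambda$. For general points, round both times down to $N^{-2}\Z$. The rounded times are still at most $\tau$, and $\rho$ changes by at most $N^{-1}$. By Lemma \ref{lemma:short}, with probability tending to $1$, all values of $\bZ$ on $[0,\tau]$ change by $\Oh(N^{-\alpha})$.
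\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
The stopped process $\bZ_{\cdot\wedge\tau}$ is bounded, and \eqref{eq:holder} controls its modulus of continuity in space and time. This gives tightness and the continuity of limit points.

Let $I=\llbracket x+1,x'\rrbracket$ be an interval in $\T_{N}$. Since $\bZ_{\tau}\geq e^{-K-1}$, the bound \eqref{eq:holder} implies
\[
\Big|\sum_{y\in I}\eta_{\tau,y}\Big|=N^{1/2}|\log\bZ_{\tau,x'}-\log\bZ_{\tau,x}|\lesssim\Xi_{N}N^{1/2}(|I|/N)^{\alpha}\leq\Xi_{N}N^{1/100}|I|^{1/2}.
\]
Because $\frac{1}{100}<\delta$, condition (b) of Definition \ref{definition:tau} fails at time $\tau$ with probability tending to $1$. If $\tau<1$, then (a) or (b) holds at time $\tau$, since $\bh$ is piecewise constant and right-continuous. This proves \eqref{eq:exit}.
\end{proof}

\appendix
\section{Auxiliary Estimates}\label{section:aux}

\subsection{Heat Estimates}
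\begin{lemma}\label{lemma:heat}
Let $z=(t,x)$ and $z'=(t',x')$ lie in $[0,1]\times\T_{N}$, and let $\rho=\rho(z,z')$. With $k^{z}$ as in \eqref{eq:kz},
\[
\|k^{z}-k^{z'}\|^{2}\lesssim\rho\qquad\text{and}\qquad|e^{t\mathscr{L}_{N}}\bZ_{0}(x)-e^{t'\mathscr{L}_{N}}\bZ_{0}(x')|\lesssim\rho^{\alpha}.
\]
\end{lemma}

\begin{proof}
For $-N/2<n\leq N/2$, the functions $e_{n}(x)=e^{2\pi inx/N}$ form an orthonormal basis. They satisfy $\mathscr{L}_{N}e_{n}=-\lambda_{n}e_{n}$, where
\[
\lambda_{n}=(r_{+}+r_{-})\big(1-\cos(2\pi n/N)\big)-i\bar{\fd}N\sin(2\pi n/N).
\]
Thus $n^{2}\lesssim\operatorname{Re}\lambda_{n}\leq|\lambda_{n}|\lesssim n^{2}$. Assume $t\leq t'$. By Parseval's identity,
\[
\|k^{z}-k^{z'}\|^{2}=\sum_{n}\Big(\big|e_{n}(x)-e^{-\lambda_{n}(t'-t)}e_{n}(x')\big|^{2}\int_{0}^{t}e^{-2s\operatorname{Re}\lambda_{n}}\dd s+\int_{0}^{t'-t}e^{-2s\operatorname{Re}\lambda_{n}}\dd s\Big).
\]
The term $n=0$ equals $t'-t\leq\rho$. Every other term is $\Oh(n^{-2}\wedge\rho^{2})$, and these sum to $\Oh(\rho)$.

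For the second bound, let $\mathbf{S}$ be the walk on $\Z$ with jump rates $r_{\pm}$, started at $0$. Then $e^{t\mathscr{L}_{N}}\bZ_{0}(x)=\E\bZ_{0,x+\mathbf{S}_{t}}$ and $\E|\mathbf{S}_{t}-\mathbf{S}_{t'}|^{2}\lesssim N^{2}|t-t'|$. Since $[\bZ_{0}]_{\alpha}\lesssim1$, the claim follows from Jensen's inequality.
\end{proof}

\subsection{Martingale Estimates}
\begin{lemma}\label{lemma:mg}
For every test function $k$, we have $\|\int_{0}^{\tau}\langle k_{s},\dd\bM_{s}\rangle\|_{p}\lesssim_{p}\|k\|+N^{-3/2}\sup|k|$.
\end{lemma}

\begin{proof}
We use Bernstein's inequality for martingales; see, for example, \cite{DZ}. It says that if a martingale $m$ starts at $0$, has jumps bounded by $b$, and has predictable bracket bounded by $\sigma^{2}$, then $\Prob(|m_{1}|\geq r)\leq2\exp(-r^{2}/(2\sigma^{2}+2br))$. In particular, $\|m_{1}\|_{p}\lesssim_{p}\sigma+b$. Take $m_{t}=\int_{0}^{t\wedge\tau}\langle k_{s},\dd\bM_{s}\rangle$. By Proposition \ref{prop:mSHE} and the bound on $\bZ$ up to $\tau$, we may take $\sigma\lesssim\|k\|$ and $b\lesssim N^{-3/2}\sup|k|$.
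\end{proof}

\subsection{Short Time Estimates}
\begin{lemma}\label{lemma:short}
Let $[t]=N^{-2}\lfloor N^{2}t\rfloor$. With probability tending to $1$, we have $|\log\bZ_{t,x}-\log\bZ_{[t],x}|\leq N^{-\alpha}$ for all $t\in[0,1]$ and $x\in\T_{N}$.
\end{lemma}

\begin{proof}
Since $c_{x}\leq N^{2}$, the number of flips at a given site in a time interval of length $N^{-2}$ is dominated by a Poisson variable of mean $1$. It is at least $\log N$ with probability at most $1/\lceil\log N\rceil!$, which decays faster than any power of $N$. Take a union bound over the $N$ sites and the $N^{2}$ grid intervals. Outside the exceptional event, the increment in question is at most $2\e\log N+|\mathrm{R}|N^{-2}\leq N^{-\alpha}$.
\end{proof}

\end{document}
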